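\documentclass{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{define}{Definition}[section]
\newtheorem{thm}[define]{Theorem}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Blocker size via private edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A graph with no large induced matching has few maximal independent sets.
  Yolov proved the analogue for clutters:
  if $\cH$ has rank $r$ and no $(k+1)K_2$ minor, then its blocker satisfies
  \[
  |b(\cH)| \le \sum_{m=0}^{k \cdot f(r)} \binom{|\cH|}{m} \binom{r}{2}^m
  \]
  with $f(r) = (2r-3)2^{r-2}$.

  We give a short, self-contained proof, with $f(r) = (r-1)2^{r-2}$.
  A minimal transversal is encoded in one pass through the vertices,
  during which edges are discarded but never altered.
  This removes the need for blocker duality, the lattice of clutters
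  and the lifting of matchings from auxiliary clutters.
  Tur\'an's theorem is not needed either.
  The same pass also bounds the number of traces of the blocker
  on a set of vertices.
\end{abstract}

\section{Introduction}
\subsection{Previous work}
Write $i(G)$ for the number of maximal independent sets of a graph $G$,
and $kK_2$ for the graph made of $k$ disjoint edges.
An induced $kK_2$ forces $i(G) \ge 2^k$.
Conversely, $i(G)$ is polynomially bounded once some $kK_2$ is excluded.
This is due to Farber \cite{farber} for $k = 2$
and to Balas and Yu \cite{balas_yu} in general;
see also Farber, Hujter and Tuza \cite{fht}.
Alekseev \cite{alekseev} bounded $i(G)$ by the number of induced matchings,
counting the empty one.

Boros, Elbassioni, Gurvich and Khachiyan \cite{begk}
gave a version of the Balas--Yu bound for hypergraphs,
in which certain binary trees replace induced matchings.
Yolov \cite{yolov16} showed that in bounded rank
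it is enough to exclude a matching as a minor,
and later extended this to traces of the blocker \cite{yolov18}.

The proof in \cite{yolov16} has two stages.
The first bounds the size of the blocker by the number of
\emph{semi-matchings}.
It is an induction that passes from a clutter to the join of two of its minors,
whose edges need not be edges of the original clutter.
It therefore requires identities relating blockers, minors, joins and meets,
an expansion operator,
a lemma carrying transversals to the new clutter,
and a lemma lifting semi-matchings back
\cite[Lemma~2.2, Definition~4.1, Lemmas~4.2 and~4.3]{yolov16}.
The second stage finds a matching minor in a semi-matching
by Tur\'an's theorem and a random choice.

\subsection{New results}
Our purpose is to prove Yolov's theorem directly from the definitions,
which we now recall.

\begin{define}[Clutter]
  A \emph{clutter} $\cH$ is a finite family of finite sets, called \emph{edges},
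  none of which contains another.
  The union of the edges is the vertex set $V(\cH)$,
  and the largest size of an edge is the \emph{rank}.
  For any finite family $\mathcal{F}$ of finite sets,
  $cl(\mathcal{F})$ is the clutter of its inclusion-minimal members.
\end{define}

\begin{define}[Blocker]
  A set meeting all edges of $\cH$ is a \emph{transversal}.
  The inclusion-minimal transversals form the \emph{blocker} $b(\cH)$.
\end{define}
\noindent
The members of $b(\cH)$ are the complements of the maximal independent sets.

\begin{define}[Minor]
  \emph{Deleting} a vertex $v$ turns $\cH$ into $\{S \in \cH : v \notin S\}$,
  and \emph{contracting} it turns $\cH$ into
  $cl(\{S \setminus \{v\} : S \in \cH\})$.
  Any clutter reached by such operations is a \emph{minor} of $\cH$.
\end{define}

\begin{thm}
  \label{thm:main}
  Let $k \ge 0$ and $r \ge 2$ be integers, and let $\cH$ be a clutter
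  of rank at most $r$ with no minor isomorphic to $(k+1)K_2$. Then
  \begin{equation}
    \label{eq:main}
    |b(\cH)| \le \sum_{m=0}^{k(r-1)2^{r-2}} \binom{|\cH|}{m} \binom{r}{2}^m.
  \end{equation}
\end{thm}
\noindent
As $r-1 \le 2r-3$, this implies the main theorem of \cite{yolov16}.
(In rank at most $1$ there is at most one minimal transversal.)

The simplification comes from one observation.
Suppose $T$ is a minimal transversal, $u \in T$,
and every edge meeting $T$ only in $u$ also contains another vertex $v$.
Then $T \setminus \{u\}$ is a minimal transversal of
\emph{the edges that do not contain both $u$ and $v$}.
We pass to this subfamily instead of a join of minors.
Every edge we encounter is then an edge of $\cH$,
so nothing has to be lifted back.
We also use the order in which the edges are encountered,
which replaces Tur\'an's theorem by a greedy choice.

Several ideas are taken from \cite{yolov16}:
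the two-stage plan, the notion of a semi-matching,
the case distinction according to whether such a vertex $u$ exists for a given $v$,
and the random choice of one vertex from each pair.
For graphs, treating one vertex at a time in this manner is classical
\cite{tsukiyama, balas_yu, alekseev}.

\section{Notation and preliminaries}
We take $V(\cH) = \{1, \ldots, n\}$ and write $T - v$ for $T \setminus \{v\}$.
Only two standard facts are used.

Let $T$ be a transversal of a clutter.
An edge $S$ is \emph{private} to $u \in T$ if $S \cap T = \{u\}$.
The edges missed by $T - u$ are exactly the private edges of $u$.
Hence $T$ is minimal if and only if each of its vertices has a private edge.

Next, let $K \subseteq W \subseteq V(\cH)$.
Deleting the vertices outside $W$ and then contracting those in $W \setminus K$
produces the minor
\begin{equation}
  \label{eq:minor}
  cl(\{S \cap K : S \in \cH,\ S \subseteq W\}).
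\end{equation}
Indeed, removing a vertex from all sets preserves inclusions,
so $cl$ may be applied just once, at the end.

\section{Outline of the results}
\begin{define}[Triangular semi-matching]
  \label{def:triangular}
  A \emph{record} of $\cH$ is a pair $(L, S)$
  with $L \subseteq S \in \cH$ and $|L| = 2$.
  A set of $m \ge 0$ records is a \emph{triangular semi-matching}
  if it can be listed as $(L_1, S_1), \ldots, (L_m, S_m)$ so that
  \begin{enumerate}
  \item
    $L_j \cap S_i = \emptyset$ and $L_i \not\subseteq S_j$ whenever $i < j$;
  \item
    every edge of $\cH$ inside $S_1 \cup \dots \cup S_m$ contains some $L_i$.
  \end{enumerate}
\end{define}
\noindent
These are special cases of the semi-matchings of \cite{yolov16},
so the next statement implies the Decomposition theorem of that paper.

\begin{thm}[Encoding theorem]
  \label{thm:encoding}
  For every clutter $\cH$ there is an injection
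  from $b(\cH)$ to the set of triangular semi-matchings of $\cH$.
\end{thm}

\begin{thm}[Extraction theorem]
  \label{thm:extraction}
  Let $\cH$ have rank at most $r$, where $r \ge 2$.
  If a triangular semi-matching of $\cH$ has more than $k(r-1)2^{r-2}$ records,
  then some $k+1$ of its pairs $L_i$ form a $(k+1)K_2$ minor of $\cH$.
\end{thm}

By condition 1, the edges $S_i$ of a triangular semi-matching are distinct.
One with $m$ records is thus specified by $m$ edges and a pair inside each,
which leaves at most $\binom{|\cH|}{m}\binom{r}{2}^m$ possibilities.
So Theorems~\ref{thm:encoding} and~\ref{thm:extraction}
together give Theorem~\ref{thm:main}.

\section{Encoding and Extraction theorems}
\begin{proof}[Proof of the Encoding Theorem~\ref{thm:encoding}]
  Given $T \in b(\cH)$, put $\cG := \cH$.
  We shrink $\cG$ and $T$, making records $(L, S)$ along the way.
  Private edges refer to the current $\cG$ and $T$,
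  and $C$ denotes the union of the edges recorded so far.
  Visit $v = 1, \ldots, n$ in turn and apply the first rule that fits.
  \begin{enumerate}
  \item[(a)]
    If $v \in C$, do nothing.
  \item[(b)]
    If all private edges of some $u \in T - v$ contain $v$,
    choose such a $u$ and one of its private edges $S$,
    and record $(\{v, u\}, S)$.
    Discard from $\cG$ all edges containing both $v$ and $u$,
    and replace $T$ by $T - u$.
  \item[(c)]
    Otherwise discard from $\cG$ all edges containing $v$,
    and replace $T$ by $T - v$.
  \end{enumerate}
  Each visit preserves the property
  \begin{equation}
    \label{eq:invariant}
    T \in b(\cG) \quad\text{and}\quad T \cap C = \emptyset.
  \end{equation}
  Indeed, rule (b) discards every private edge of $u$,
  and keeps those of the other vertices because they avoid $u$;
  moreover $S$ is disjoint from $T - u$.
  Under rule (c), $T - v$ meets all remaining edges,
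  and each of its vertices keeps a private edge because (b) did not fit.

  After its visit, $v$ is not in $T$: in cases (a) and (b) it lies in $C$.
  Consequently $u > v$ in rule (b).
  Also $T = \emptyset$ at the end,
  and then $\cG = \emptyset$ by \eqref{eq:invariant}.

  \emph{The records form a triangular semi-matching.}
  List them in the order they were made.
  Just before $(L_j, S_j)$ is recorded, neither $v$ nor $u$ lies in $C$,
  and $S_j$ contains no earlier $L_i$ because it is still in $\cG$.
  This is condition 1.
  A vertex treated by (c) lies neither in $C$ nor in any remaining edge,
  so it never enters $C$.
  Since every edge is eventually discarded,
  those inside the final $C$ are discarded by (b).
  This is condition 2.

  \emph{The set of records determines the original $T$.}
  A record $(L, S)$ is made at the visit to $\min L$.
  So the records tell us, for $v = 1, \ldots, n$ in turn,
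  which rule was applied and what $C$ and $\cG$ were.
  Now recover $T$ backwards, starting from $\emptyset$.
  To undo (b), add $\max L$.
  To undo (c), add $v$ exactly when the present set is not a transversal
  of the earlier $\cG$;
  this is correct because the earlier $T$ was a minimal transversal of that family.
\end{proof}

\begin{proof}[Proof of the Extraction Theorem~\ref{thm:extraction}]
  List the records as in Definition~\ref{def:triangular},
  and let $P_j := \{i \ne j : L_i \cap S_j \ne \emptyset\}$.
  By condition 1 the pairs $L_i$ are disjoint, so $|P_j| \le r-2$.
  By the same condition,
  each $i \in P_j$ satisfies $i < j$ and $|L_i \cap S_j| = 1$.

  Mark one vertex of each $L_i$, uniformly and independently,
  and call $j$ \emph{good} if $S_j \setminus L_j$ has no marked vertex.
  This has probability $2^{-|P_j|} \ge 2^{-(r-2)}$,
  so we can fix a marking with more than $k(r-1)$ good indices.
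  Repeatedly select the largest remaining good index $j$
  and strike out $\{j\} \cup P_j$.
  Each selection removes at most $r-1$ indices,
  so we can select a set $J$ of $k+1$ indices.
  For distinct $i, j \in J$ we have $L_i \cap S_j = \emptyset$:
  otherwise $i \in P_j$, so $j > i$ was selected first and $i$ was struck out.

  Let $W := \bigcup_{j \in J} S_j$ and $K := \bigcup_{j \in J} L_j$.
  For $i \notin J$ the marked vertex of $L_i$ lies outside $W$,
  as all indices in $J$ are good.
  By condition 2, every edge inside $W$ therefore contains some $L_j$
  with $j \in J$.
  Since $S_j \cap K = L_j$ for $j \in J$,
  the minor \eqref{eq:minor} is exactly $\{L_j : j \in J\}$.
\end{proof}

\section{Applications}
The proof of Theorem~\ref{thm:main} is complete.
We close with two further uses of the encoding.

First, for fixed $k$ and $r$ it lists the blocker of any clutter
covered by Theorem~\ref{thm:main} in polynomial time.
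Attempt to decode every set of at most $k(r-1)2^{r-2}$ records,
and keep the outputs that are minimal transversals.
The algorithms of \cite[Section~5]{yolov16}
for restricted instances of Set Cover and SAT
thus need no separate enumeration procedure such as that of \cite{egm}.

Second, a small change to rule (b) gives an explicit form of the counting bound
in the Intersecting Minor-Matching Theorem of \cite{yolov18}.

\begin{thm}
  Let $\cH$ be a clutter of rank at most $r$, where $r \ge 2$,
  and let $A \subseteq V(\cH)$.
  If $\cH$ has no $(k+1)K_2$ minor all of whose edges meet $A$,
  then $|\{T \cap A : T \in b(\cH)\}|$
  is at most the right-hand side of \eqref{eq:main}.
\end{thm}
\begin{proof}
  The case $A = \emptyset$ is trivial,
  so number the vertices to make $A = \{a, \ldots, n\}$.
  Run the encoding, but allow only $u \in A$ in rule (b).
  The argument for \eqref{eq:invariant} now shows that
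  $T$ remains a transversal of $\cG$ disjoint from $C$,
  and that every vertex of $T \cap A$ keeps a private edge.
  As before, each visited vertex is outside $T$,
  and the records form a triangular semi-matching.
  All its pairs meet $A$,
  so by Theorem~\ref{thm:extraction} it has at most $k(r-1)2^{r-2}$ records.

  Just before the visit to $a$, and from then on,
  we have $T \subseteq A$ and hence $T \in b(\cG)$.
  Decoding backwards therefore recovers $T$ as it was at that moment.
  The vertices of $A$ removed from $T$ earlier
  are the vertices $\max L$ for the records with $\min L < a$.
  Thus the records determine the original $T \cap A$,
  and the count in Section~3 applies.
\end{proof}

\end{document}
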